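\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\As}{\mathbf{A}}
\newcommand{\tj}{\mathrel{\triangleright}}
\newcommand{\con}[1]{\mathsf{#1}}
\newcommand{\fun}[1]{\mathit{#1}}

\title{On Tiers, Heaps, and Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Avanzini and Dal Lago that ramified
simultaneous recurrence over arbitrary free algebras is sound for polynomial
time. Each tier is stored in a heap of its own. A function of tier $m$ then has a
single effect on memory: it lengthens heap $m$, by at most a polynomial in the
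lengths of the heaps above it. One induction establishes this fact together with
the time bound. It uses no rewriting semantics, cost model, global cache or
maximal sharing, and it never counts subterms.
\end{abstract}

\section{Introduction}
Implicit computational complexity describes complexity classes by restricting
the form of definitions instead of the resources of machines. Ramification, due
to Bellantoni and Cook~\cite{BC} and to Leivant~\cite{L93,L95}, is among the
oldest such restrictions. Data are given \emph{tiers}, and the argument that
drives a recursion must have a higher tier than the result. Over binary words,
this yields exactly the polytime functions.

Over trees, soundness is less evident. Results can be exponentially large unless
they are represented as directed acyclic graphs (DAGs), and the defining
equations can generate exponentially many recursive calls. Avanzini and
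Dal Lago~\cite{AD} proved that soundness nevertheless holds for \emph{general
ramified simultaneous recurrence} (GRSR), where the arities of constructors, the
number of tiers and the number of mutually recursive functions are all
unrestricted.

In this paper we show that their theorem has a one-page proof, once the layout of
memory follows the tiers. Our contributions are these:
\begin{enumerate}
\item We evaluate GRSR definitions with one heap per tier, and bound growth and
  time by one induction that measures only the \emph{lengths} of the heaps
  (Lemma~\ref{l:main}). Soundness follows at once, even for inputs given as DAGs
  (Theorem~\ref{t:sound}). The proof is complete at that point, and relies on no
  cited result.
\item For completeness, we recover the intermediate results of~\cite{AD} on size
  and memoized cost (Section~\ref{s:memo}). Their two bounds for GRSR are
  corollaries of our lemma, and their invariance theorem has a short independent
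  proof.
\end{enumerate}

\subsection{Related Work}
Dal Lago, Martini and Zorzi~\cite{DMZ} treated non-simultaneous recursion on
trees, through an infinite family of graph rewriting rules that
Eguchi~\cite{E} later analysed by termination methods. The use of DAGs, with one
recursive call per node, is already in~\cite{DMZ}. The proof of Avanzini and
Dal Lago (we refer to the long version of~\cite{AD}) introduces a memoizing
big-step semantics and simulates it by a small-step semantics on maximally
shared term graphs. An amortized analysis of the latter gives an invariant cost
model. A bound on the number of distinct subterms of a result, and then a bound
on the cost of GRSR programs, complete the argument.

The closest work on trees is by Danner and Royer~\cite{DR12,DR22}, for a calculus
with normal and safe types. They allocate a fresh cell for every constructor
application and evaluate each recursion by dynamic programming, and we follow
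them in both respects. Their ``poly-heap'' size bounds count the cells reachable
from given values, taking overlaps into account, and cost is bounded separately.
Arai~\cite{Arai} similarly bounds differences of transitive closures for
predicative recursion on sets. These estimates, like ours, descend from the size
bound of~\cite{BC}.

Two further ideas are borrowed. Dividing the store into regions according to
types, and releasing memory in a stack discipline, is the method of Tofte and
Talpin~\cite{TT}. Bounding the growth of each rank of the store by a polynomial
in the higher ranks, in the same induction as the running time, is done by
Leivant~\cite{L19} for an imperative language. There, the semantics of a loop
forbids re-entry if the higher ranks have grown; here the evaluator has to
arrange that they do not grow.

What we add is the observation that the tiers of GRSR can serve as regions, and
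that a recursion can afford to run over an \emph{entire} region. One then never
needs to know which cells belong to which value. This removes the reasoning about
subterms, reachability and overlap on which the earlier size bounds for trees
rest.

\section{The Case for One Heap per Tier}\label{s:informal}
We first illustrate the evaluator informally, on the example of Fibonacci's
rabbits from~\cite{AD}. The argument has tier $1$ and the results have tier $0$:
\begin{align*}
\fun{adults}(\con{0})&=\con{a}, &
\fun{adults}(\con{S}(x))&=\con{A}(\fun{adults}(x),\fun{babies}(x)),\\
\fun{babies}(\con{0})&=\con{b}, &
\fun{babies}(\con{S}(x))&=\con{B}(\fun{adults}(x)).
\end{align*}
Unfolding these equations takes exponential time. Instead, write the input in
heap $1$, as a list of numbered cells that refer to earlier cells. Sweep through
that list, and compute both functions at every cell, writing the results in
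heap $0$:
\[
\begin{array}{l|ll}
\text{cell read in heap }1 & \multicolumn{2}{l}{\text{cells appended to heap }0}\\
\hline
1:\con{0}    & 1:\con{a}      & 2:\con{b}\\
2:\con{S}(1) & 3:\con{A}(1,2) & 4:\con{B}(1)\\
3:\con{S}(2) & 5:\con{A}(3,4) & 6:\con{B}(3)\\
4:\con{S}(3) & 7:\con{A}(5,6) & 8:\con{B}(5)
\end{array}
\]
If heap $1$ also held unrelated values, we would sweep through those too. This is
harmless, since all functions are total.

There is one danger. A step function of tier $0$ may build temporary values of
tier $1$. If each step left one such cell behind, a sweep would double heap $1$,
and nesting that sweep inside another would take exponential time. So at the end
of every composition we cut all heaps, except that of the result, back to their
previous lengths. This is safe because no cell refers to another heap.

\section{Preliminaries}

\paragraph{General Ramified Simultaneous Recurrence}
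Fix constructors $c_1,\dots,c_k$ of arities $r_1,\dots,r_k$, and let $\A$ be the
set of ground terms over them, called \emph{values}. Tiers are natural numbers.
The judgment $f\tj\A_{p_1}\times\dots\times\A_{p_\ell}\to\A_m$ assigns tiers to
the arguments and the result of a function $f:\A^\ell\to\A$. We call $m$ the
\emph{tier of $f$}, and write $\As$ for any product of tiered copies of $\A$. The
following is the system of~\cite{AD}, with each scheme stated next to its tiering
rule.

\begin{definition}\label{d:grsr}
A function is \emph{definable by GRSR} if a judgment for it is derivable by these
rules.
\begin{itemize}
\item \emph{Basic functions.} We have $c_i\tj\A_m^{r_i}\to\A_m$, and
  $\pi_j\tj\A_{p_1}\times\dots\times\A_{p_\ell}\to\A_{p_j}$ for the $j$th
  projection.
\item \emph{Case distinction.} If $h_i\tj\A_p^{r_i}\times\As\to\A_m$ for
  $1\le i\le k$, then $f\tj\A_p\times\As\to\A_m$, where
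  $f(c_i(\vec x),\vec y)=h_i(\vec x,\vec y)$. The tiers $p$ and $m$ are
  arbitrary.
\item \emph{Composition.} If $h\tj\A_{p_1}\times\dots\times\A_{p_n}\to\A_m$ and
  $g_j\tj\As\to\A_{p_j}$ for $1\le j\le n$, then $f\tj\As\to\A_m$, where
  $f(\vec x)=h(g_1(\vec x),\dots,g_n(\vec x))$.
\item \emph{Simultaneous recursion.} If $p>m$ and
  $h_i^j\tj\A_p^{r_i}\times\A_m^{n\cdot r_i}\times\As\to\A_m$ for $1\le i\le k$
  and $1\le j\le n$, then $f_j\tj\A_p\times\As\to\A_m$ for each $j$, where
  \[
  f_j(c_i(\vec x),\vec y)=
  h_i^j\bigl(\vec x,\ (f_e(x_s,\vec y))_{1\le e\le n,\,1\le s\le r_i},\ \vec y\bigr).
  \]
\end{itemize}
\end{definition}

\paragraph{Heaps and Memories}
A \emph{heap} $H$ is a finite list of \emph{cells}, with \emph{addresses}
$1,\dots,|H|$. The cell at address $a$ has the form $c_i(a_1,\dots,a_{r_i})$,
where the $a_s$ are addresses smaller than $a$. If each $a_s$ holds the value
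$v_s$, then $a$ \emph{holds} $c_i(v_1,\dots,v_{r_i})$. A heap is thus a DAG
listed in topological order. Together with an address holding $v$, it is a
\emph{DAG representation} of $v$. Different addresses may hold the same value.

Fix a bound $T$ on the tiers occurring in the derivation under consideration. A
\emph{memory} is a tuple $M=(M_0,\dots,M_T)$ of heaps. We put
\[
|M|=\sum_{t}|M_t|,\qquad |M|_{>m}=\sum_{t>m}|M_t|.
\]
With addresses in binary, a cell takes $O(\log(|M|+2))$ bits. A Turing machine
can therefore read a cell, append a cell, or shorten a heap in time polynomial in
$|M|$. \emph{Procedures} are Turing machine subroutines that work on a common
memory, and take and return addresses. All polynomials have natural coefficients,
and so are monotone.

\section{Soundness of GRSR, Formally}\label{s:sound}

\begin{lemma}[One Heap Grows]\label{l:main}
Suppose $f\tj\A_{p_1}\times\dots\times\A_{p_\ell}\to\A_m$. There are a procedure
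$P_f$ and a polynomial $q_f$ with the following property. Started on any memory
$M$, with addresses holding $v_1,\dots,v_\ell$ in $M_{p_1},\dots,M_{p_\ell}$
respectively, $P_f$ returns an address holding $f(v_1,\dots,v_\ell)$ in heap $m$.
Moreover:
\begin{enumerate}
\item[\textup{(A)}] the final memory is $M$ with at most $q_f(|M|_{>m})$ cells
  appended to heap $m$, and no other change;
\item[\textup{(B)}] the running time is polynomial in $|M|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on the derivation. Let $N=|M|_{>m}$, and let $q$ be the sum of the
polynomials given by the induction hypothesis for the premises. A \emph{subcall}
is a call to the procedure of a premise. By (A), an address that exists before a
subcall holds the same value after it.

\medskip\noindent\emph{Basic functions.}
A projection returns one of its addresses. A constructor $c_i$ receives addresses
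$\vec a$ of heap $m$, appends the cell $c_i(\vec a)$ to that heap, and returns
the new address. Take $q_f=1$.

\medskip\noindent\emph{Case distinction.}
Given addresses $a,\vec b$, read the cell $c_i(\vec a)$ at $a$ in heap $p$, and
return $P_{h_i}(\vec a,\vec b)$. Take $q_f=q$.

\medskip\noindent\emph{Composition.}
Record the lengths of the heaps. Run $P_{g_1},\dots,P_{g_n}$ in turn on the given
addresses, and then $P_h$ on the addresses they return. Cut every heap other than
$m$ back to its recorded length, and return the address obtained from $P_h$. The
subcalls only appended cells, so the cut restores those heaps. The result is
unaffected, because cells of heap $m$ refer only to heap $m$.

For the bound in (A), consider a subcall of tier $t$ that starts with at most $x$
cells above tier $m$. If $t<m$, it adds nothing to heaps $m,\dots,T$. If
$t\ge m$, then at most $x$ cells lie above tier $t$, so it adds at most $q(x)$
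cells. Put
\[
N_0=N,\qquad N_{j+1}=N_j+q(N_j).
\]
By induction on $j$, the first $j$ subcalls add at most $N_j-N$ cells in total to
heaps $m,\dots,T$, and hence leave at most $N_j$ cells above tier $m$. Take
$q_f(N)=N_{n+1}$, a polynomial in $N$ since $n$ is fixed. For (B), a subcall
turns a memory of size $x$ into one of size at most $x+q(x)$. So each of the
$n+1$ subcalls starts on a memory of size polynomial in $|M|$, and takes
polynomial time.

\medskip\noindent\emph{Simultaneous recursion.}
Let $a$ be the address of the recursion argument, and let $\vec b$ hold the
parameters $\vec y$. Fill a local table $R$ of addresses as follows:
\begin{tabbing}
\qquad\=\quad\=\quad\=\kill
\>for $u=1,\dots,|M_p|$, where cell $u$ of heap $p$ is $c_i(u_1,\dots,u_{r_i})$:\\
\>\>for $j=1,\dots,n$:\\
\>\>\>$R[j,u]:=P_{h_i^j}\bigl(u_1,\dots,u_{r_i},\
        (R[e,u_s])_{1\le e\le n,\,1\le s\le r_i},\ \vec b\,\bigr)$.
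\end{tabbing}
The procedure $P_{f_j}$ then returns $R[j,a]$. As $u_s<u$, each entry is written
before it is read. By induction on $u$ and the defining equations, if $u$ holds
$x$ in heap $p$, then $R[j,u]$ holds $f_j(x,\vec y)$ in heap $m$.

Every subcall has tier $m$, so by (A) it changes only heap $m$. Hence every
subcall starts with exactly $N$ cells above tier $m$, and appends at most $q(N)$
cells. Since $p>m$, the number of subcalls is $n\cdot|M_p|\le nN$. This proves
(A) with $q_f(N)=nN\cdot q(N)$. Each of these at most $n|M|$ subcalls starts on a
memory of size at most $|M|+q_f(|M|)$ and produces one table entry, which
proves~(B).
\end{proof}

\begin{theorem}[Soundness]\label{t:sound}
For every function $f$ definable by GRSR, a DAG representation of
$f(v_1,\dots,v_\ell)$ is computable in time polynomial in the sizes of
$v_1,\dots,v_\ell$. This holds whether the inputs are given, and measured, as
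terms or as DAGs.
\end{theorem}

\begin{proof}
Let $f\tj\A_{p_1}\times\dots\times\A_{p_\ell}\to\A_m$. Start with empty heaps,
and for each $s$ append the nodes of the $s$th input to heap $p_s$, children
before parents. Then $|M|$ is the total number of input nodes. Run $P_f$, and
output heap $m$ with the returned address.
\end{proof}

\section{Sharing and Memoization, Revisited}\label{s:memo}
Nothing in this section is needed for Theorem~\ref{t:sound}. Its purpose is to
show that the other main conclusions of~\cite{AD} are not lost by the shorter
route.

\paragraph{Maximal Sharing}
To \emph{merge} a cell into a heap is to return the address of an identical cell
if there is one, and to append the cell and return its address otherwise. This is
hash-consing~\cite{Ershov}. In a heap built by merging alone, each value is held
by at most one address, by induction on the value.

\begin{remark}
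The output in Theorem~\ref{t:sound} can be made maximally shared, as it is
in~\cite{AD}. Merge the cells reachable from the result into an empty heap, in
order, translating addresses along the way. This takes polynomial time and leaves
one cell per distinct subterm, so the DAG obtained is unique up to renumbering.
\end{remark}

\paragraph{Memoized Cost}
A \emph{program} is a finite set of rules $F(t_1,\dots,t_\ell)\to r$, where $F$
is an operation symbol, the $t_s$ are built from constructors and variables, and
every variable of $r$ occurs on the left. Left-hand sides are linear and do not
overlap. Evaluation is call-by-value and left-to-right, with an initially empty
cache~\cite{Michie}. A \emph{call} $F(\vec v)$ on values is first looked up in
the cache. If it is absent, which we call a \emph{miss}, the instantiated
right-hand side of the matching rule is evaluated and the result is cached. The
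\emph{memoized cost} of~\cite{AD} is the number of misses.

Write $\|\vec v\|$ for the number of distinct subterms of the values $\vec v$.
For tiered arguments, $\|\vec v\|^{=m}$ and $\|\vec v\|^{>m}$ denote this number
for the arguments of tier $m$ and of tier above $m$, respectively.

\begin{corollary}
If $f\tj\As\to\A_m$, then
$\|f(\vec v)\|\le\|\vec v\|^{=m}+q_f(T\cdot\|\vec v\|^{>m})$. Moreover, in the
program obtained by orienting the defining equations from left to right, the
memoized cost of $f(\vec v)$ is polynomial in $\|\vec v\|$.
\end{corollary}

\begin{proof}
Load each argument into the heap of its tier by merging. Then
$|M_m|=\|\vec v\|^{=m}$, $|M|_{>m}\le T\cdot\|\vec v\|^{>m}$ and
$|M|\le(T+1)\cdot\|\vec v\|$. After running $P_f$, every subterm of $f(\vec v)$
is held in heap $m$, so (A) gives the first claim.

Every call $g(\vec w)$ made by the program is also computed during the run of
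$P_f$, either by a procedure call or as a table entry. This follows by induction
on the derivation. Outside recursion, the procedures follow the equations
literally. In a recursion on $x$, the recursive calls are of the form
$f_j(x',\vec y)$ with $x'$ a subterm of $x$. Each such $x'$ is held in heap $p$,
so the sweep computes that entry, by the corresponding call to $P_{h_i^j}$. Hence
(B) bounds the number of distinct calls. No call misses twice: the second miss
would occur inside the evaluation of the first, whereas primitive recursive
definitions terminate.
\end{proof}

\paragraph{Invariance}
The last result concerns arbitrary programs, and does not involve tiers.

\begin{theorem}[Invariance]
Fix a program. If $F(v_1,\dots,v_\ell)$ evaluates to a value $v$ with memoized
cost $\kappa$, then a DAG representation of $v$ is computable in time polynomial
in $\kappa$ and the total size $S$ of $v_1,\dots,v_\ell$.
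\end{theorem}

\begin{proof}
Merge the inputs into a single empty heap, and perform the memoized evaluation
with addresses in place of values. On a miss, finding the matching rule inspects
boundedly many cells and binds the variables of the rule to addresses. Traverse
its right-hand side once, in post-order. A variable yields its address, a
constructor is merged into the heap, and an operation symbol gives a call. The
values bound to variables need not be traversed, since they contain no calls.

Two addresses are equal exactly when their values are. So every lookup has the
same outcome as in the evaluation on terms, and there are $\kappa$ misses. If
$\Delta$ bounds the size of right-hand sides, then at most $\Delta\kappa$ symbols
are processed after the initial call. The heap therefore has at most
$S+\Delta\kappa$ cells. There are at most $\kappa$ cache entries and at most
$\kappa$ pending traversals, each holding boundedly many addresses. Processing a
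symbol involves at most one search of the heap or the cache, one matching and one
cache update, all of which take time polynomial in $S+\kappa$.
\end{proof}

\section{Conclusion}
The soundness of GRSR rests on two features of tiering. Constructors preserve
tiers, so each tier can live in its own heap, and a composition can discard
whatever it built outside the heap of its result. Recursion lowers the tier, so a
recursion sweeps a heap that its steps leave unchanged, and all its steps obey
the same growth bound. The arities of constructors play no part in the counting,
and defining $n$ functions simultaneously only multiplies the number of steps
by~$n$. The evaluator is wasteful, and we have not tried to optimise the degrees
of the polynomials.

\begin{thebibliography}{99}

\bibitem{Arai}
T.~Arai. Predicatively computable functions on sets. arXiv:1204.5582, 2012.

\bibitem{AD}
M.~Avanzini and U.~Dal Lago. On sharing, memoization, and polynomial time.
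In \emph{Proc.\ STACS 2015}, LIPIcs 30. Long version: arXiv:1501.00894.
Journal version: \emph{Information and Computation} 261:3--22, 2018.

\bibitem{BC}
S.~Bellantoni and S.~Cook. A new recursion-theoretic characterization of the
polytime functions. \emph{Computational Complexity} 2:97--110, 1992.

\bibitem{DMZ}
U.~Dal Lago, S.~Martini and M.~Zorzi. General ramified recurrence is sound for
polynomial time. In \emph{Proc.\ DICE 2010}, EPTCS 23:47--62, 2010.

\bibitem{DR12}
N.~Danner and J.~S. Royer. Ramified structural recursion and corecursion.
arXiv:1201.4567, 2012.

\bibitem{DR22}
N.~Danner and J.~S. Royer. General ramified recurrence and polynomial-time
completeness. arXiv:2205.10348, 2022.

\bibitem{E}
N.~Eguchi. Complexity analysis of precedence terminating infinite graph rewrite
systems. arXiv:1505.07163, 2015.

\bibitem{Ershov}
A.~P. Ershov. On programming of arithmetic operations.
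\emph{Communications of the ACM} 1(8):3--6, 1958.

\bibitem{L93}
D.~Leivant. Stratified functional programs and computational complexity.
In \emph{Proc.\ POPL 1993}, pages 325--333.

\bibitem{L95}
D.~Leivant. Ramified recurrence and computational complexity I: word recurrence
and poly-time. In \emph{Feasible Mathematics II}, pages 320--343.
Birkh\"auser, 1995.

\bibitem{L19}
D.~Leivant. A generic imperative language for polynomial time.
arXiv:1911.04026, 2019.

\bibitem{Michie}
D.~Michie. ``Memo'' functions and machine learning. \emph{Nature} 218:19--22, 1968.

\bibitem{TT}
M.~Tofte and J.-P. Talpin. Region-based memory management.
\emph{Information and Computation} 132(2):109--176, 1997.

\end{thebibliography}
\end{document}
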